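# Mean-field diffusions beyond weak interaction: a sharp contraction criterion and sharp uniform-in-time propagation of chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Wu and Zhang proved that weakly interacting diffusions contract in the $\ell^1$-Wasserstein distance, uniformly in the number $N$ of particles. We replace their smallness hypothesis by a necessary and sufficient condition and identify the optimal rate. For gradient systems with superquadratic confinement, the condition is that the free energy has exactly one critical point, and that this point is non-degenerate. We also show that uniform contraction implies the optimal entropy bound $O(k^2/N^2)$ for $k$ particles, uniformly in time, with no smallness assumption.

## 1. Introduction

### 1.1 Setting

Let $b:\mathbb R^d\times\mathbb R^d\to\mathbb R^d$ be continuous, and write $b(x,\mu)=\int b(x,y)\mu(dy)$. We assume throughout:

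**(A)** There are $L,M,R\ge0$ and $m>0$ such that $|b(x,y)-b(x,y')|\le L|y-y'|$ and
$$\langle x-x',b(x,y)-b(x',y)\rangle\le\begin{cases}M|x-x'|^2&\text{always},\\-m|x-x'|^2&\text{if }|x-x'|\ge R.\end{cases}$$

The *gradient case* is $b(x,y)=-\nabla V(x)-\nabla_xW(x,y)$, with $V,W\in C^2$ and $W$ symmetric. There, (A) is the hypothesis of [LWZ, Theorem 2.5] with the smallness condition removed. Some statements also use superlinear dissipativity, which holds in both double-well examples of [LWZ]:

**(S)** For some $c,\alpha>0$, $\ \langle x-x',b(x,y)-b(x',y)\rangle\le M|x-x'|^2-c|x-x'|^{2+\alpha}$.

The particle system, with semigroup $P^N_t$ and generator $\mathcal L^N$, is
$$dX^i_t=b^N_i(X_t)\,dt+\sqrt2\,dB^i_t,\qquad b^N_i(x)=\sum_{j=1}^Nw_{ij}\,b(x_i,x_j).$$
We allow both usual normalisations:

- **(I)** $w_{ij}=1/N$;
- **(II)** $w_{ij}=\mathbf 1_{i\ne j}/(N-1)$, as in [LWZ].

We write $w$ for the off-diagonal weight.

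On $(\mathbb R^d)^k$, Lipschitz constants and the Wasserstein-1 distance $\mathcal W$ refer to $|x|_1=\sum_i|x_i|$. The norm $\|\cdot\|$ is the operator norm on Lipschitz functions modulo constants. Relative entropy is denoted by $H$.

For $\mu\in\mathcal P_1(\mathbb R^d)$, let $\mu_t=\Phi_t\mu$ be the law of the McKean–Vlasov process $dY_t=b(Y_t,\mu_t)dt+\sqrt2\,dB_t$ with $Y_0\sim\mu$. Let $Q^\mu_{s,t}$ be the transition operators for the drift $b(\cdot,\mu_t)$. Define
$$\kappa_N(t)=\|P^N_t\|,\qquad \kappa(t)=\sup_{\mu\ne\nu}\frac{\mathcal W(\Phi_t\mu,\Phi_t\nu)}{\mathcal W(\mu,\nu)},\qquad\gamma(t)=\sup_\mu\|Q^\mu_{0,t}\|.$$
By duality, $\kappa_N(t)$ is the best constant in $\mathcal W(P^N_t(x,\cdot),P^N_t(y,\cdot))\le\kappa_N(t)|x-y|_1$. All three functions are submultiplicative, and $\gamma$ always decays exponentially (see (F3) below).

We say that *uniform contraction* holds at rate $\lambda>0$ if, for some $C_*$ and $N_0$,
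$$\kappa_N(t)\le C_*e^{-\lambda t}\qquad(t\ge0,\ N\ge N_0).\tag{UC}$$

### 1.2 Previous results

**Contraction.** Building on [E, DEGZ], Liu, Wu and Zhang [LWZ, Theorems 2.1 and 2.5] proved (UC) and an $N$-independent gradient bound for the Poisson equation. Their hypothesis is
$$\|\nabla^2_{xy}W\|_\infty\|h'\|_\infty<1,\tag{H}$$
where $h$ is an explicit function determined by the dissipativity of $b$. All results of type (UC) for non-convex confinement that we know of assume weak interaction.

More is known about uniform Poincaré and log-Sobolev inequalities. They hold for weak interaction [GLWZ], for flat-convex energies [SW, CNZ], and up to the critical temperature in the double-well Curie–Weiss model [BBD]. Addressing a conjecture of [DGPS], Monmarché [M] derived a uniform log-Sobolev inequality from the mean-field Polyak–Łojasiewicz inequality, when the minimiser is unique and the non-convex part of the energy is finite-dimensional. These results concern reversible dynamics. They do not directly give (UC), since passing from Euclidean norms to $|\cdot|_1$ costs a factor $\sqrt N$.

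**Propagation of chaos.** Let $F^k_t$ be the law of $(X^1_t,\dots,X^k_t)$ when $X_0\sim\mu_0^{\otimes N}$. Under (H) and a confinement condition, [LWZ, Theorem 2.9] gives $\mathcal W(F^k_t,\mu_t^{\otimes k})\le Ck/\sqrt N$. Remarks 4.5 and 5.4 there ask whether the bias is $O(1/N)$.

Lacker [L] found the sharp bound $H(F^k_t|\mu_t^{\otimes k})=O(k^2/N^2)$ on bounded time intervals. It is known uniformly in time under smallness conditions [LL, MRW, AL], and at equilibrium without them for convex energies [RW]. Arnese and Lacker [AL, §2.3] state as open whether smallness can be removed from the uniform-in-time bound, even for displacement-monotone pair interactions. They also ask about the flat-convex regime [AL, §2.4].

Uniform $O(1/N)$ weak errors for smooth observables are known on the torus under ergodicity of the linearised equation [DT], and on $\mathbb R^d$ for small smooth interactions [BD].

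### 1.3 New results

Put
$$\lambda_*=-\lim_{t\to\infty}t^{-1}\log\max\{\kappa(t),\gamma(t)\}.$$

**Theorem 1.** Assume (A). In normalisation (II), assume also either (S) or $\sup|b(x,y)-b(x,y')|<\infty$. Then (UC) holds at every rate $\lambda\in(0,\lambda_*)$ and at no rate $\lambda>\lambda_*$. In particular, (UC) holds if and only if $\kappa(T)<1$ for some $T$.

For a probability measure $\nu$ and a Lipschitz $C^1$ function $\psi$, set
$$\mathcal A_\nu\psi(y)=\int\big(b(z,y)-b(z,0)\big)\cdot\nabla\psi(z)\,\nu(dz).$$
Note that $\operatorname{Lip}(\mathcal A_\nu\psi)\le L\int|\nabla\psi|\,d\nu$.

At a stationary point $\mu_*$ of $\Phi$, the dual linearised equation is $\partial_t\psi=\mathcal L_*\psi+\mathcal A_{\mu_*}\psi$, where $\mathcal L_*=\Delta+b(\cdot,\mu_*)\cdot\nabla$. We call $\mu_*$ *linearly stable* if the solution operator $U^*_t$ satisfies $\|U^*_T\|<1$ for some $T$.

**Theorem 2.** Assume (A) and (S), in either normalisation. The following are equivalent.

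- **(a)** (UC) holds with $N_0=2$.
- **(b)** $\kappa(T)<1$ for some $T$.
- **(c)** There is a linearly stable stationary point that is a limit point of every trajectory of $\Phi$.

In the gradient case, let $\pi^N$ be the invariant Gibbs measure. Then (a)–(c) are also equivalent to each of the following.

- **(d)** There is $c_{\rm Lip}$ such that, for all $N\ge2$ and all Lipschitz $g$ with $\pi^N(g)=0$, the equation $-\mathcal L^NG=g$ has a solution with $\operatorname{Lip}(G)\le c_{\rm Lip}\operatorname{Lip}(g)$.
- **(e)** The equation
$$\mu(dx)\propto\exp\Big(-V(x)-\int W(x,y)\mu(dy)\Big)dx\tag{1}$$
has exactly one solution $\mu_*\in\mathcal P_1$, and it is *non-degenerate*: no nonzero centred $f\in L^2(\mu_*)$ makes $f+\int W(\cdot,y)f(y)\mu_*(dy)$ constant.

Thus, under (S), condition (e) is exactly the range of validity of both the contraction estimate and the Poisson gradient estimate of [LWZ].

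**Theorem 3.** Assume (A) and (UC), in either normalisation. Suppose $\int e^{a|x|^2}d\mu_0<\infty$ for some $a>0$. Then there is $C$ such that, for all $N\ge N_0$ and $1\le k\le N$,
$$\sup_{t\ge0}H(F^k_t|\mu_t^{\otimes k})\le C\frac{k^2}{N^2},\qquad\sup_{t\ge0}\mathcal W(F^k_t,\mu_t^{\otimes k})\le C\frac{k^{3/2}}N.$$
Both orders are optimal.

For $k=1$, the bias of any Lipschitz observable is $O(1/N)$, uniformly in time. Since $\mu_t$ converges exponentially fast, the bias of its time average over $[0,T]$, relative to equilibrium, is $O(1/N+1/T)$. This answers both questions of [LWZ] for sub-Gaussian initial laws.

**Corollary 4.** (UC), and hence Theorem 3, holds with $N_0=2$ in the following cases.

1. *Curie–Weiss model.* Let $d=1$, $V=\beta(x^4/4-x^2/2)$ and $W=-\beta Kxy$. Let $\sigma^2$ be the variance of the probability measure proportional to $e^{-V}$. Then (UC) holds **if and only if** $K<1/(\beta\sigma^2)$.
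2. *Flat-convex interactions of any strength.* This is the gradient case under (A) and (S), with $\iint W\,d(\mu-\nu)^{\otimes2}\ge0$ for all $\mu,\nu$.
3. *Monotone interactions of any strength.* Here the normalisation is (I), $b$ is continuous and $L$-Lipschitz in $y$, and for some $\lambda>0$ and all bounded random vectors $X,Y$,
$$\mathbb E\langle X-Y,\ b(X,\operatorname{Law}X)-b(Y,\operatorname{Law}Y)\rangle\le-\lambda\,\mathbb E|X-Y|^2.$$

In case 1 the threshold is asymptotic to $1/\beta$ as $\beta\to\infty$, and every $K<0$ is allowed. By the formula for $h'(0)$ in [LWZ, Example 2.13], (H) forces $|K|<2e^{-\beta/4}/\sqrt{\pi\beta}$. Case 3 answers the question of [AL] for pair interactions. Case 2 answers their flat-convex question for pair interactions under (S).

Unlike those of [LWZ], our prefactors and the threshold $N_0$ in Theorem 1 are not explicit. We do not treat path-space estimates.

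## 2. Preliminaries

Let $v_t(z)$ be a continuous drift on $\mathbb R^n$ with $\langle z-z',v_t(z)-v_t(z')\rangle\le M|z-z'|^2$. The equation $dZ=v_t(Z)dt+\sqrt2\,dB$ is strongly well posed. Let $Q_{s,t}$ be its transition operators.

For measurable $f$ of polynomial growth, interior parabolic regularity shows that $u_t=Q_{t,T}f$ is a local $W^{1,2}_p$ solution of the backward equation on $t<T$, for every $p<\infty$. In particular it is $C^1$ in space, and the Itô–Krylov formula applies [K]. We use four standard facts.

**(F1)** Let $f$ be Lipschitz and $dZ_t=(v_t(Z_t)+a_t)dt+\sqrt2\,dB_t$, with $a$ progressive and $\mathbb E\int_s^T|a_t|^2dt<\infty$. Then
$$f(Z_T)=u_s(Z_s)+\int_s^Ta_t\cdot\nabla u_t(Z_t)\,dt+\sqrt2\int_s^T\nabla u_t(Z_t)\cdot dB_t.$$
By Girsanov's theorem, the law of $Z$ has entropy at most $\frac14\mathbb E\int_s^T|a_t|^2dt$ relative to the unperturbed diffusion with the same initial law.

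**(F2)** Wang's Harnack inequality [W1] holds with $C_0=C_0(M)$:
$$(Q_{s,t}f(x))^2\le Q_{s,t}f^2(y)\,\exp\frac{C_0|x-y|^2}{(t-s)\wedge1}.$$
This bounds the $\chi^2$-divergence between the two transition laws. By Cauchy–Schwarz it therefore implies
$$|\nabla Q_{s,t}f|^2\le\frac{C_0}{(t-s)\wedge1}\,Q_{s,t}f^2.$$

**(F3)** If $v$ is also dissipative at large distances, as in (A), then $\|Q_{s,t}\|\le Ce^{-c'(t-s)}$, with $C,c'>0$ depending only on $M,m,R$ [E]. The reflection-coupling proof uses only these drift bounds, so it applies to time-dependent drifts.

**(F4)** Synchronous coupling [S] gives well-posedness of $\Phi$, the bound $\kappa(t)\le e^{(M+L)t}$, and the pathwise bound $|X_t-X'_t|_1\le e^{(M+L)t}|X_0-X'_0|_1$. It also gives finite-time propagation of chaos: if $X_0\sim\rho\otimes\mu^{\otimes(N-1)}$ with $\rho,\mu\in\mathcal P_2$, then $\operatorname{Law}(X^1_t)\to\rho Q^\mu_{0,t}$ in $\mathcal W$.

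For $\mu,\nu\in\mathcal P_1$, define
$$U^{\mu,\nu}_t=Q^\mu_{0,t}+\sum_{n\ge1}\int_{0<s_1<\dots<s_n<t}Q^\mu_{0,s_1}\mathcal A_{\nu_{s_1}}Q^\mu_{s_1,s_2}\cdots\mathcal A_{\nu_{s_n}}Q^\mu_{s_n,t}\,ds.\tag2$$
The $n$-th term has norm at most $e^{Mt}(Lt)^n/n!$. At a stationary point, $U^{\mu_*,\mu_*}_t=U^*_t$.

**Lemma 5.**

1. $(\nu_t-\mu_t)(f)=(\nu-\mu)(U^{\mu,\nu}_tf)$ for Lipschitz $f$.
2. $Q^\mu_{s,t}$ and $U^{\mu,\nu}_t$ are norm-continuous in $\mu,\nu\in\mathcal P_1$.
3. $\|U^{\mu,\mu}_t\|\le\kappa(t)$.

*Proof.* By (F1),
$$(\nu_t-\mu_t)(f)=(\nu-\mu)(Q^\mu_{0,t}f)+\int_0^t(\nu_s-\mu_s)(\mathcal A_{\nu_s}Q^\mu_{s,t}f)\,ds.$$
Iterating gives part 1.

Again by (F1),
$$(Q^{\mu'}_{s,t}-Q^\mu_{s,t})f=\int_s^tQ^{\mu'}_{s,r}\big[(b(\cdot,\mu'_r)-b(\cdot,\mu_r))\cdot\nabla Q^\mu_{r,t}f\big]dr.$$
The bracket is bounded by $C_t\mathcal W(\mu,\mu')\operatorname{Lip}(f)$, so (F2) gives the continuity of $Q^\mu_{s,t}$. For $s>0$, (F1), (F2) and Pinsker's inequality show that $\nu\mapsto\nu_s$ is continuous from $\mathcal W$ to total variation. Hence $\mathcal A_{\nu_s}$ is norm-continuous in $\nu$. Dominated convergence in (2) gives part 2.

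For part 3, apply part 1 to $(1-\varepsilon)\mu+\varepsilon\delta_x$ and $(1-\varepsilon)\mu+\varepsilon\delta_y$, divide by $\varepsilon$, and let $\varepsilon\to0$. ∎

**Lemma 6.** In either normalisation, $\max\{\kappa(t),\gamma(t)\}\le\liminf_N\kappa_N(t)$.

*Proof.* Let $\mu,\nu\in\mathcal P_2$. The distance $\mathcal W$ on $(\mathbb R^d)^N$ dominates the sum of the distances between marginals, with equality for product measures. To bound $\kappa$, apply (F4) to the initial laws $\mu^{\otimes N}$ and $\nu^{\otimes N}$. To bound $\gamma$, use $\delta_x\otimes\mu^{\otimes(N-1)}$ and $\delta_y\otimes\mu^{\otimes(N-1)}$. Conclude by density of $\mathcal P_2$ and Lemma 5. ∎

**Lemma 7.** Under (S), $\sum_i\mathbb E_x|X^i_1|^4\le CN$ for all $x$ and $N$. Also $\int|y|^4\,d\Phi_1\mu\le C$ for all $\mu\in\mathcal P_1$.

*Proof.* We have
$$\langle x_i,b^N_i(x)\rangle\le M|x_i|^2-c|x_i|^{2+\alpha}+|x_i|\Big(|b(0,0)|+L\sum_jw_{ij}|x_j|\Big).$$
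The matrix $(w_{ij})$ is doubly stochastic. By Itô's formula and the inequalities of Young and Jensen, $q(t)=N^{-1}\sum_i\mathbb E|X^i_t|^4$ satisfies $q'\le C-c'q^{1+\alpha/4}$. So $q(1)\le C$, whatever $q(0)$ is. The second claim follows from (F4), lower semicontinuity and density. ∎

## 3. Proof of Theorem 1

The main step is a converse to Lemma 6. Put
$$\Theta(T)=\gamma(T)+L\int_0^T\gamma(T-t)\kappa(t)\,dt.$$

**Proposition 8.** For each $T>0$ there is $C_T$ such that, whenever $\operatorname{Lip}(f)\le1$,
$$\max_j|\nabla_jP^N_Tf(x)|\le\Theta(T)+C_TN^{-1/4}.$$
In normalisation (I) this holds for all $x$. In normalisation (II) it holds when $\max_{i,j}|x_i-x_j|\le\sqrt N$, and for all $x$ if $\sup|b(z,y)-b(z,y')|<\infty$.

The proof follows the idea of the cavity method from spin glass theory. We decouple one particle at a time, and show that the one-particle projections of $P^N_{T-t}f$ nearly solve the linearised equation.

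*Proof.* Constants $C$ may depend on $T$, but not on $N$, $x$, $f$ or particle indices. Let $u_t=P^N_{T-t}f$, so that $|\nabla_ku_t|\le C$ by (F4). Set
$$\mu=\frac1N\sum_j\delta_{x_j},\qquad Q_{s,t}=Q^\mu_{s,t},\qquad p^j_t=Q_{0,t}(x_j,\cdot).$$
Then $\mu_t=\frac1N\sum_jp^j_t$. Define
$$\omega^j_t(y)=\int|y-y'|\,p^j_t(dy'),\qquad\xi^j_t(z,y)=b(z,y)-b(z,p^j_t),$$
and, for a configuration $z$, put $\eta^j_t(z)=b^N_j(z)-b(z_j,\mu_t)$.

We have $|\xi^j_t(z,y)|\le L\omega^j_t(y)$. Itô's formula for the difference of two independent copies of the one-particle diffusion gives $\|\omega^j_t\|_{L^4(p^j_t)}\le C$.

**Step 1: the decoupled systems.** Let $\bar X^k$ start from $x_k$, with drift $b(\cdot,\mu_t)$ and noise $B^k$. Then
$$\eta^k_t(\bar X_t)=\sum_lw_{kl}\,\xi^l_t(\bar X^k_t,\bar X^l_t)+\Big[\sum_lw_{kl}\,b(\bar X^k_t,p^l_t)-b(\bar X^k_t,\mu_t)\Big].$$
In (I) the bracket vanishes. In (II) it equals $\frac1N\sum_lw_{kl}[b(\bar X^k_t,p^l_t)-b(\bar X^k_t,p^k_t)]$. This is $O(N^{-1/2})$ in both permitted cases, because $\mathcal W(p^l_t,p^k_t)\le C|x_l-x_k|$.

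Given $\bar X^k_t$, the terms $l\ne k$ of the first sum are independent and centred. The term $l=k$ is $O(1/N)$ in $L^2$. Therefore $\|\eta^k_t(\bar X_t)\|_2\le CN^{-1/2}$.

For each $j$, let $Z^j=(Z^{j,1},\dots,Z^{j,N})$ start from $x$, with noise $B$ and drift $b^N-a^j_t$, where
$$(a^j_t)_j(z)=\eta^j_t(z),\qquad(a^j_t)_k(z)=w\,\xi^j_t(z_k,z_j)\quad(k\ne j).$$
Then $Z^{j,j}=\bar X^j$. The other coordinates see the deterministic measure $p^j_t$ in place of particle $j$, so they are independent of $Z^{j,j}$.

For $k\ne j$, the distances $\rho_k=|Z^{j,k}-\bar X^k|$ satisfy
$$\rho_k'\le M\rho_k+L\sum_lw_{kl}\rho_l+|\eta^k_t(\bar X_t)|+Lw\,\omega^j_t(\bar X^j_t).$$
Gronwall's lemma gives $\max_k\|\rho_k(t)\|_2\le CN^{-1/2}$. Since $\rho_j=0$, it follows that
$$\|\eta^j_t(Z^j_t)\|_2\le CN^{-1/2}.\tag3$$
Hence $\mathbb E|a^j_t(Z^j_t)|^2\le C/N$ in the Euclidean norm. Comparing each $Z^j$ with $X$ by (F1) and Pinsker's inequality, we get
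$$\|\operatorname{Law}(Z^j_t)-\operatorname{Law}(Z^k_t)\|_{TV}\le CN^{-1/2}\qquad\text{for all }j,k.\tag4$$

**Step 2: particle $j$ hardly affects the other gradients.** Write $Z^j_t[y]$ for $Z^j_t$ with its $j$-th coordinate replaced by $y$, and put
$$D^j_t(y)=\frac1N\sum_{k\ne j}\mathbb E\big|\nabla_ku_t(Z^j_t[y])-\nabla_ku_t(Z^j_t)\big|\le C.$$
Let $Y$ be a copy of $\bar X^j$ driven by a new independent Brownian motion. Then $Z'_t=Z^j_t[Y_t]$ has the same law as $Z^j_t$.

Apply (F1) to $f(Z'_T)$ and to $f(Z^j_T)$, and subtract. The initial terms cancel. The left side is at most $|Y_T-\bar X^j_T|$ in absolute value, so it is bounded in $L^2$. The drift terms are bounded in $L^2$ because $|a^j_t\cdot\nabla u_t|(z)\le C(|\eta^j_t(z)|+\omega^j_t(z_j))$.

The martingale term is therefore bounded in $L^2$. Keeping only the noises $B^k$ with $k\ne j$ in Itô's isometry gives
$$\mathbb E\int_0^T\sum_{k\ne j}|\nabla_ku_t(Z'_t)-\nabla_ku_t(Z^j_t)|^2dt\le C.$$
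By Cauchy–Schwarz and the boundedness of $D^j_t$,
$$\int_0^Tp^j_t\big((D^j_t)^4\big)dt\le C\int_0^Tp^j_t\big((D^j_t)^2\big)dt\le C/N.\tag5$$

**Step 3: an approximately closed equation.** Define
$$\phi^j_t(y)=\mathbb E\,u_t(Z^j_t[y]),\qquad h_t=\frac1N\sum_k\mathcal A_{p^k_t}\phi^k_t.$$
Then $\operatorname{Lip}(\phi^j_T)\le1$ and $\nabla\phi^j_0(x_j)=\nabla_jP^N_Tf(x)$.

Restart the $j$-th coordinate of $Z^j$ from $y$ at time $s$, and take expectations in (F1). By independence,
$$\phi^j_s=Q_{s,T}\phi^j_T+\int_s^TQ_{s,t}G^j_t\,dt,\tag6$$
where
$$G^j_t(y)=\mathbb E\big[(\eta^j_t\cdot\nabla_ju_t)(Z^j_t[y])\big]+w\sum_{k\ne j}\mathbb E\big[\xi^j_t(Z^{j,k}_t,y)\cdot\nabla_ku_t(Z^j_t[y])\big].$$
By (3), the first term is $O(N^{-1/2})$ in $L^2(p^j_t)$. In the second term we make three replacements:

- $Z^j_t[y]$ by $Z^j_t$, at cost $C\omega^j_t(y)D^j_t(y)$;
- $Z^j_t$ by $Z^k_t$ in the $k$-th summand, at total cost $C\omega^j_t(y)N^{-1/2}$, by (4);
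- $w\sum_{k\ne j}$ by $\frac1N\sum_k$, at cost $C\omega^j_t(y)/N$.

The coordinate $Z^{k,k}_t$ has law $p^k_t$ and is independent of the rest of $Z^k_t$. So the resulting expression is
$$\frac1N\sum_k\int\xi^j_t(z,y)\cdot\nabla\phi^k_t(z)\,p^k_t(dz)=h_t(y)-p^j_t(h_t).$$
Let $e^j_t=G^j_t-h_t+p^j_t(h_t)$, a function of at most linear growth. Hölder's inequality and (5) give
$$\int_0^T\|e^j_t\|^4_{L^2(p^j_t)}\,dt\le C/N.$$

Put $r^j_s=\int_s^TQ_{s,t}e^j_t\,dt$. Use (F2), the identity $p^j_sQ_{s,t}=p^j_t$, and the fact that $t^{-1/2}\in L^{4/3}(0,T)$. For every $s\in[0,T]$ this gives
$$\int|\nabla r^j_s|\,dp^j_s\le C\int_s^T(t-s)^{-1/2}\|e^j_t\|_{L^2(p^j_t)}\,dt\le CN^{-1/4}.\tag7$$
For $s=0$, the left side is $|\nabla r^j_0(x_j)|$.

**Step 4: solving the equation.** Let $\psi_s=\int_s^TQ_{s,t}h_t\,dt$. Modulo constants, (6) reads
$$\phi^j_s=Q_{s,T}\phi^j_T+\psi_s+r^j_s.\tag8$$
Inserting this in the definition of $h_t$ gives $h_t=\mathcal A_{\mu_t}\psi_t+g_t$, where
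$$g_t=\frac1N\sum_k\mathcal A_{p^k_t}\big(Q_{t,T}\phi^k_T+r^k_t\big).$$
By (7), $\operatorname{Lip}(g_t)\le L\gamma(T-t)+CN^{-1/4}$.

Iterating $\psi_s=\int_s^TQ_{s,t}(\mathcal A_{\mu_t}\psi_t+g_t)\,dt$ and comparing with (2), we find $\psi_0=\int_0^TU^{\mu,\mu}_tg_t\,dt$. By Lemma 5,
$$\operatorname{Lip}(\psi_0)\le L\int_0^T\kappa(t)\gamma(T-t)\,dt+CN^{-1/4}.$$
Take the gradient of (8) at $s=0$ and $y=x_j$, and use (7). This proves the proposition. ∎

**Proof of Theorem 1.** Lemma 6 excludes every rate $\lambda>\lambda_*$. For the converse, we claim that
$$\limsup_N\kappa_N(T+1)\le e^{M+L}\Theta(T).\tag9$$
When Proposition 8 applies to all $x$, this follows from submultiplicativity and (F4).

In the remaining case, (S) holds. Let $g=P^N_Tf$ with $\operatorname{Lip}(f)\le1$. This function is $C^1$, with $\operatorname{Lip}(g)\le e^{(M+L)T}$. The pathwise bound in (F4) and dominated convergence give
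$$|\nabla_jP^N_1g(x)|\le e^{M+L}\,\mathbb E_x\max_i|\nabla_ig(X_1)|.$$
By Lemma 7, $\mathbb P_x(\max_i|X^i_1|>\sqrt N/2)\le C/N$ uniformly in $x$. Off this event Proposition 8 applies at $X_1$, and (9) follows.

If $0<\lambda<\lambda_*$, then $e^{\lambda T}\Theta(T)\to0$. By (9), there are $T$ and $N_0$ with $\kappa_N(T+1)\le e^{-\lambda(T+1)}$ for all $N\ge N_0$. Submultiplicativity and (F4) give (UC).

Finally, since $\gamma$ decays exponentially, $\lambda_*>0$ if and only if $\kappa(T)<1$ for some $T$. ∎

## 4. Proof of Theorem 2

**(a) ⇔ (b).** Theorem 1 gives this for large $N$. For each fixed $N$, in Euclidean norms,
$$\langle x-x',b^N(x)-b^N(x')\rangle\le(M+L)|x-x'|^2-cN^{-\alpha/2}|x-x'|^{2+\alpha}.\tag{10}$$
So (F3) handles the finitely many remaining values of $N$, after decreasing $\lambda$ and increasing $C_*$.

**(b) ⇒ (c).** By Banach's theorem, $\Phi_T$ has a unique fixed point, which attracts every trajectory. It is stationary because $\Phi_T$ commutes with each $\Phi_s$. It is linearly stable by Lemma 5.

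**(c) ⇒ (b).** Choose $T$ with $\|U^*_T\|<1$. By Lemma 5, $\Phi_T$ is $q$-Lipschitz, with $q<1$, on an open ball $O$ centred at $\mu_*$. In particular $\Phi_TO\subset O$.

Every trajectory enters $O$, and hence converges to $\mu_*$. So the increasing open sets $\Phi_{nT}^{-1}(O)$ cover $\mathcal P_1$. By Lemma 7, $\Phi_1(\mathcal P_1)$ is relatively compact. Therefore $\Phi_{1+n_0T}(\mathcal P_1)\subset O$ for some $n_0$, and
$$\kappa(1+n_0T+nT)\le q^n\,\kappa(1+n_0T)\longrightarrow0.$$

**Preparations for the gradient case.** Replace $V$ by $V+W(\cdot,0)$, and $W$ by $W(x,y)-W(x,0)-W(0,y)+W(0,0)$. This changes neither $b$ nor condition (e). We now have
$$|\nabla_xW|\le L|y|,\qquad|W|\le L|x||y|,\qquad V\ge c'|x|^{2+\alpha}-C.$$
The free energy
$$\mathcal F(\mu)=\int\mu\log\mu+\mu(V)+\tfrac12\iint W\,d\mu^{\otimes2}$$
has compact sublevel sets in $\mathcal P_1$, so it has a minimiser $\mu$.

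Let $\Gamma$ be the probability measure on the right of (1) for this $\mu$. Then
$$\mathcal F(\nu)-\mathcal F(\mu)=H(\nu|\Gamma)-H(\mu|\Gamma)+\tfrac12\iint W\,d(\nu-\mu)^{\otimes2}.$$
For $\nu=(1-\varepsilon)\mu+\varepsilon\Gamma$, this is at most $-\varepsilon H(\mu|\Gamma)+O(\varepsilon^2)$. Hence every minimiser solves (1).

The solutions of (1) are exactly the stationary points of $\Phi$. Indeed, the right side of (1) is the unique invariant law for the drift $b(\cdot,\mu)$.

**(a) ⇒ (d).** Take $G=\int_0^\infty P^N_tg\,dt$, which gives $c_{\rm Lip}=C_*/\lambda$.

**(d) ⇒ (e).** We use Stein's method. Let $\nu\propto e^{\chi}\mu$, where $\mu$ solves (1) and $\chi$ is Lipschitz and $C^1$. Put
$$J(\nu)=\int|\nabla\log\nu-b(\cdot,\nu)|\,d\nu.$$
For a 1-Lipschitz $\varphi$, let $g=\sum_i\varphi(x_i)-Nc_N$, with $c_N$ chosen so that $\pi^N(g)=0$. Let $G$ be given by (d); it is $C^2$ by elliptic regularity. Then
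$$\operatorname{div}(\nu^{\otimes N}\nabla G)=\nu^{\otimes N}\Big[-g+\sum_i\big(\nabla\log\nu(x_i)-b^N_i\big)\cdot\nabla_iG\Big].$$
The bracket has linear growth. So the vector field and its divergence are both integrable, and the divergence integrates to zero.

Since $\int|b^N_i-b(x_i,\nu)|\,d\nu^{\otimes N}\le C_\nu N^{-1/2}$, we obtain
$$|\nu(\varphi)-c_N|\le c_{\rm Lip}\big(J(\nu)+C_\nu N^{-1/2}\big).$$
Apply this to two such measures and let $N\to\infty$:
$$\mathcal W(\nu,\nu')\le c_{\rm Lip}\big(J(\nu)+J(\nu')\big).\tag{11}$$
As $J$ vanishes on solutions of (1), there is only one solution $\mu_*$.

Suppose that $f\in L^2(\mu_*)$ is centred and $f+\int W(\cdot,y)f(y)\mu_*(dy)$ is constant. Then $f$ is Lipschitz and $C^1$. For $\nu_\varepsilon\propto e^{\varepsilon f}\mu_*$,
$$\nabla\log\nu_\varepsilon-b(\cdot,\nu_\varepsilon)=\int\nabla_xW(\cdot,y)\,(\nu_\varepsilon-\mu_*-\varepsilon f\mu_*)(dy)=O(\varepsilon^2)$$
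uniformly in space. So (11) gives $\mathcal W(\nu_\varepsilon,\mu_*)=O(\varepsilon^2)$. But $\nu_\varepsilon(f)-\mu_*(f)=\varepsilon\mu_*(f^2)+O(\varepsilon^2)$. Hence $f=0$.

**(e) ⇒ (c), linear stability.** Let $\mathsf W$ be the Hilbert–Schmidt operator on $L^2(\mu_*)$ with kernel $W$. Since $\mu_*$ minimises $\mathcal F$, the second variation gives $\langle f,(I+\mathsf W)f\rangle\ge0$ for bounded centred $f$, and hence for all centred $f$. By compactness and non-degeneracy, there is $\delta>0$ with
$$\langle f,(I+\mathsf W)f\rangle\ge\delta\|f\|_2^2\qquad\text{for centred }f.$$

The operator $\mathcal L_*$ is self-adjoint. It has a spectral gap $\lambda_1>0$, by (F3), the spectral theorem and the density of Lipschitz functions. On its domain, integration by parts gives $\mathcal A_{\mu_*}=\mathsf W\mathcal L_*$.

Let $\operatorname{Lip}(f)\le1$ and $\psi_t=U^*_tf$. Then
$$\psi_t=e^{t\mathcal L_*}f+\int_0^te^{(t-s)\mathcal L_*}\mathcal A_{\mu_*}\psi_s\,ds.\tag{12}$$
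The source term is locally bounded in $L^2(\mu_*)$, and $f$ is in the form domain. By maximal $L^2$ regularity for self-adjoint operators, $\psi_t$ is in the domain of $\mathcal L_*$ for almost every $t$, and $\|\nabla\psi_t\|_2^2$ is absolutely continuous. Moreover
$$\tfrac d{dt}\|\nabla\psi_t\|_2^2=-2\langle\mathcal L_*\psi_t,(I+\mathsf W)\mathcal L_*\psi_t\rangle\le-2\delta\lambda_1\|\nabla\psi_t\|^2_2.$$
Returning to (12),
$$\|U^*_t\|\le\gamma(t)+L\int_0^t\gamma(t-s)e^{-\delta\lambda_1s}\,ds\longrightarrow0.$$

**(e) ⇒ (c), attraction.** By Lemma 7, we may assume that $\mu\in\mathcal P_2$ and that $\mu_{t_n}\to\nu$, where $t_1\ge1$ and $t_{n+1}\ge t_n+1$.

By (10), the particle system is a Langevin diffusion whose potential has Hessian at least $-(M+L)$. So $\rho_t=\mu^{\otimes N}P^N_t$ satisfies the standard dimension-free inequalities ([BGL]; [AGS, Chapter 11])
$$H(\rho_1|\pi^N)\le C\,W_2(\rho_0,\pi^N)^2,\qquad W_2(\rho_s,\rho_t)^2\le(t-s)\big(H(\rho_s|\pi^N)-H(\rho_t|\pi^N)\big).$$
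Here $W_2$ is the Euclidean quadratic Wasserstein distance.

Lemma 7 and the invariance of $\pi^N$ give $W_2(\rho_0,\pi^N)^2\le CN$. Thus, for $s\le1$,
$$\sum_nW_2(\rho_{t_n},\rho_{t_n+s})^2\le CN.$$
By exchangeability, each term is at least $N$ times the squared $\mathcal W$-distance between the first marginals. Letting $N\to\infty$ with (F4), we get $\sum_n\mathcal W(\mu_{t_n},\mu_{t_n+s})^2<\infty$. Hence $\Phi_s\nu=\nu$ for all $s\le1$, and so $\nu=\mu_*$. ∎

## 5. Proof of Theorem 3

In this section $Q_{s,t}=Q^{\mu_0}_{s,t}$, and constants do not depend on $t$, $k$ or $N\ge N_0$.

As in [L], we study the conditional drift of $k$ particles. We do not solve an entropy hierarchy, which is where smallness enters in [LL, AL]. Instead, we bound the conditional drift by the mutual information between the $k$ particles and half of the system.

### 5.1 Concentration

Say that $\rho\in T(v)$ if $\log\rho(e^{g-\rho(g)})\le\frac v2\operatorname{Lip}(g)^2$ for all Lipschitz $g$. In that case, for all $\rho'$ and all Lipschitz $\mathbb R^d$-valued $G$,
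$$\mathcal W(\rho',\rho)^2\le2v\,H(\rho'|\rho),\tag{13}$$
$$\int|G-\rho(G)|^2d\rho'\le4dv\operatorname{Lip}(G)^2\big(1+H(\rho'|\rho)\big).\tag{14}$$
The first inequality is from [BG]. The second is the entropy inequality applied to the square of each sub-Gaussian coordinate of $G$.

By [DGW], $\mu_0^{\otimes k}\in T(Ck)$. By (F1), $g(X_t)-P^N_tg(X_0)$ is the terminal value of a martingale with bracket at most $2N\operatorname{Lip}(g)^2\int_0^\infty\kappa_N(s)^2ds$. Also $\operatorname{Lip}(P^N_tg)\le C_*\operatorname{Lip}(g)$. The same reasoning applies to $k$ independent nonlinear particles, with $\gamma$ in place of $\kappa_N$. Hence
$$F^N_t\in T(CN),\qquad\mu_t^{\otimes k}\in T(Ck).\tag{15}$$
Every marginal of $F^N_t$ also belongs to $T(CN)$.

We also need
$$\sup_t\operatorname{Var}(X^1_t)\le C.\tag{16}$$
For bounded $N$, this follows from (15). In general, (A) gives
$$\langle x_1-x_2,b^N_1-b^N_2\rangle\le(M+m)R^2-\Big(m-\frac L{N-1}\Big)|x_1-x_2|^2.$$
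So $\mathbb E|X^1_t-X^2_t|^2\le C$ for $N\ge1+2L/m$. Therefore $X^1_t$ is within bounded $L^2$ distance of $\frac1N\sum_iX^i_t$. The variance of this average is at most $C/N$ by (15), and (16) follows.

### 5.2 Entropy under a perturbation of the drift

We deduce hypercontractivity from the Harnack inequality, following Wang [W2] and an argument that goes back to Glimm [G].

**Lemma 9.** There is $\tau$ such that, for all $s$ and $k$, the operator $Q_{s,s+\tau}^{\otimes k}$ maps $L^2(\mu_{s+\tau}^{\otimes k})$ to $L^4(\mu_s^{\otimes k})$ with norm 1.

*Proof.* By Minkowski's inequality the property tensorises, so take $k=1$.

Let $t=r+\tau_1$ with $\tau_1\ge1$. Synchronous solutions started from $x$ and $y$ at time $r$ are within distance $\max\{R,e^{-m(\tau_1-1)}|x-y|\}$ at time $t-1$. Applying (F2) on $[t-1,t]$ gives
$$(Q_{r,t}f(x))^2\,e^{-\varepsilon|x-y|^2}\le e^{C_0R^2}Q_{r,t}f^2(y),\qquad\varepsilon=C_0e^{-2m(\tau_1-1)}.$$
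Integrate against $\mu_r(dy)$ and use Jensen's inequality. With $\bar x_r$ the mean of $\mu_r$,
$$(Q_{r,t}f(x))^2\le Ce^{\varepsilon|x-\bar x_r|^2}\mu_t(f^2).$$
By (15), we can fix $\tau_1$ so large that $\|Q_{r,t}f\|_{L^8(\mu_r)}\le C_1\|f\|_{L^2(\mu_t)}$ for all $r$.

Now let $\mu_t(f)=0$, $\mu_t(f^2)=1$ and $g=Q_{r,t}f$. Write $g=g_1+g_2$ with $g_1=g\mathbf 1_{|g|\le n}$. Then $\|g_2\|_{L^4(\mu_r)}\le C_1^2/n$. For $r=s+\tau_2$ with $\tau_2\ge1$, (F2) gives $\operatorname{Lip}(Q_{s,r}g_1)\le Cn\gamma(\tau_2-1)$. Centring both pieces and using (15),
$$\|Q_{s,t}f\|_{L^4(\mu_s)}\le Cn\gamma(\tau_2-1)+2C_1^2/n.$$
Choose $n$, and then $\tau_2$, so that the right side is at most $1/2$. Put $\tau=\tau_1+\tau_2$.

Finally, let $f=a+f_0$ with $a$ constant and $f_0$ centred, and put $F=Q_{s,t}f_0$. Since $F$ is centred and $4aF^3\le2a^2F^2+2F^4$,
$$\mu_s\big((a+F)^4\big)\le a^4+8a^2\mu_s(F^2)+3\mu_s(F^4)\le\big(a^2+\mu_t(f_0^2)\big)^2.\qquad∎$$

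**Lemma 10.** Let $Z_0\sim\mu_0^{\otimes k}$ and $dZ^i_t=(b(Z^i_t,\mu_t)+a^i_t)dt+\sqrt2\,dB^i_t$ for $i\le k$, with $a$ as in (F1). Then
$$\sup_tH(\operatorname{Law}Z_t\,|\,\mu_t^{\otimes k})\le\tau S,\qquad S=\sup_t\sum_{i\le k}\mathbb E\big|\mathbb E[a^i_t|Z_t]\big|^2.$$

*Proof.* Write $\mathcal H(t)$ for the entropy. Let $g$ be bounded and Lipschitz, and put $v_r=\log Q^{\otimes k}_{r,t}e^g$. By Itô's formula and conditioning on $Z_r$,
$$\mathbb Eg(Z_t)-\mathbb Ev_s(Z_s)=\int_s^t\mathbb E\big[a_r\cdot\nabla v_r(Z_r)-|\nabla v_r(Z_r)|^2\big]dr\le\tfrac14(t-s)S.\tag{17}$$
With $s=0$, Jensen's inequality and the variational formula for entropy give $\mathcal H(t)\le tS/4$.

For $t\ge\tau$, apply (17) to $g/2$ with $s=t-\tau$. For the corresponding $v_s$, the entropy inequality and Lemma 9 give
$$4\,\mathbb Ev_s(Z_s)\le\mathcal H(s)+\log\mu_s^{\otimes k}\big((Q^{\otimes k}_{s,t}e^{g/2})^4\big)\le\mathcal H(s)+2\log\mu_t^{\otimes k}(e^g).$$
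Taking the supremum over $g$, we get $\mathcal H(t)\le\frac12\mathcal H(t-\tau)+\frac12\tau S$. The claim follows by induction. ∎

### 5.3 The bootstrap

Put
$$H_k(t)=H(F^k_t|\mu_t^{\otimes k}),\qquad\bar H=\sup_tH_N(t),\qquad\theta=\sup_t\mathcal W(F^1_t,\mu_t).$$
Let $F^{k+1|k}_t$ be the conditional law of $X^{k+1}_t$ given $X^1_t,\dots,X^k_t$. Define
$$\delta_k=\sup_t\mathbb E\,\mathcal W(F^{k+1|k}_t,F^1_t)^2,$$
and, suppressing $t$,
$$\zeta_{ij}=b(X^i_t,X^j_t)-b(X^i_t,\mu_t),\qquad\eta_i=\sum_jw_{ij}\zeta_{ij}.$$
Lemma 10 applies to $(X^1,\dots,X^k)$ with $a^i=\eta_i$.

**Step 1: the bias.** We claim that
$$\theta\le C\big(N^{-1}+\sqrt{\delta_1}\big).\tag{18}$$
Write $\mathbb E[b^N_1(X_t)|X^1_t]=b(X^1_t,F^1_t)+\varepsilon_t$. By exchangeability and (16),
$$\mathbb E|\varepsilon_t|\le\bar\varepsilon:=C/N+L\sqrt{\delta_1}.$$
Fix $s$ and let $\nu_t=\Phi_{t-s}F^1_s$. Applying (F1) with reference drift $b(\cdot,\nu_t)$ gives
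$$\mathcal W(F^1_t,\nu_t)\le\int_s^te^{M(t-r)}\big(L\,\mathcal W(F^1_r,\nu_r)+\bar\varepsilon\big)dr.$$
By Lemma 6, we can fix $T$ with $\kappa(T)\le1/2$. Gronwall's lemma gives $\mathcal W(F^1_t,\mu_t)\le C\bar\varepsilon$ for $t\le T$. For $t\ge T$ it gives
$$\mathcal W(F^1_t,\mu_t)\le C\bar\varepsilon+\tfrac12\mathcal W(F^1_{t-T},\mu_{t-T}).$$
This proves (18).

**Step 2: a crude bound.** By (16), $\delta_1\le C$, and so $\theta\le C$. Hence $\mathbb E|\zeta_{ij}|^2\le C$ for all $i,j$. Lemma 10 gives
$$\bar H\le CN.\tag{19}$$
This settles the entropy bound for $N<4$. From now on, assume $N\ge4$.

**Step 3: mutual information.** Let $l=\lfloor N/2\rfloor$, $1\le k\le N/4$ and $J=\{k+1,\dots,k+l\}$. Let $I_k(t)$ be the mutual information between $(X^1_t,\dots,X^k_t)$ and $X^J_t$.

The increments $H_n-H_{n-1}=\mathbb E\,H(F^{n|n-1}_t|\mu_t)$ are nonnegative. By exchangeability and convexity of entropy, they are nondecreasing in $n$. Therefore
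$$I_k(t)\le H(F^{k+l}_t\,|\,\mu_t^{\otimes k}\otimes F^l_t)=H_{k+l}-H_l\le\frac{kH_N}{N-k-l}\le\frac{4k\bar H}N.\tag{20}$$

Given the first $k$ particles, each coordinate of $X^J_t$ has law $F^{k+1|k}_t$. So $l\,\mathcal W(F^{k+1|k}_t,F^1_t)$ is at most the distance from the conditional law of $X^J_t$ to $F^l_t$. By (13), (15) and (20),
$$\delta_k\le\frac{CN}{l^2}\sup_tI_k(t)\le\frac{Ck\bar H}{N^2}.\tag{21}$$
With (18), this gives
$$\theta^2\le C(1+\bar H)/N^2.\tag{22}$$

**Step 4: the total entropy is bounded.** Take $k=1$ in Step 3. The average of $\zeta_{1j}$ over $j\ge2$ is an average of its averages over subsets of size $l$. By convexity and exchangeability,
$$\mathbb E|\eta_1|^2\le\frac C{N^2}+2\,\mathbb E\Big|\frac1l\sum_{j\in J}\zeta_{1j}\Big|^2.$$
For fixed $x_1$, the map $x^J\mapsto\frac1l\sum_{j\in J}b(x_1,x_j)$ is $L/l$-Lipschitz. Its mean under $F^l_t$ is $b(x_1,F^1_t)$, which is within $L\theta$ of $b(x_1,\mu_t)$.

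Apply (14) with $\rho=F^l_t$ and $\rho'$ the conditional law of $X^J_t$ given $X^1_t=x_1$, and then average over $x_1$:
$$\mathbb E|\eta_1|^2\le C\theta^2+\frac CN\big(1+I_1(t)\big).$$
By Lemma 10, (20) and (22), we get $\bar H\le C(1+\bar H/N)$. Inserting (19) on the right gives $\bar H\le C$. Hence
$$\theta\le C/N,\qquad\delta_k\le Ck/N^2\quad(k\le N/4).\tag{23}$$

**Step 5: the marginals.** If $k>N/4$, then $H_k\le\bar H\le Ck^2/N^2$. Otherwise, for $i\le k$,
$$\mathbb E[\eta_i|X^1_t,\dots,X^k_t]=w_{ii}\zeta_{ii}+w\sum_{j\le k,\,j\ne i}\zeta_{ij}+w(N-k)\big[b(X^i_t,F^{k+1|k}_t)-b(X^i_t,\mu_t)\big].$$
We bound the second moment of each term.

- The first is at most $C/N^2$.
- For the second, condition on $X^i_t$ and apply (14) with $\rho=\mu_t^{\otimes(k-1)}$. The expected conditional entropy is at most $H_k\le\bar H$, so we get $Ck/N^2$.
- The third is at most $2L^2(\delta_k+\theta^2)\le Ck/N^2$, by (23).

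Summing over $i\le k$ and applying Lemma 10 gives $H_k(t)\le Ck^2/N^2$. The Wasserstein bound follows from (13) and (15).

**Optimality.** We use a Gaussian example, as in [L]. Take $d=1$, normalisation (I), $b(x,y)=-x+y/2$ and $\mu_0=\mathcal N(0,1)$. Then (UC) holds by synchronous coupling, and $\mu_t=\mu_0$.

As $t\to\infty$, $F^k_t$ converges to $\mathcal N(0,I+N^{-1}\mathbf 1\mathbf 1^{\mathsf T})$. The entropy of this limit relative to $\mu_0^{\otimes k}$ is
$$\tfrac12\big(k/N-\log(1+k/N)\big)\asymp k^2/N^2.$$
The test function $|x_1+\dots+x_k|$ shows that its distance to $\mu_0^{\otimes k}$ is at least
$$\sqrt{2k/\pi}\,\big(\sqrt{1+k/N}-1\big)\asymp k^{3/2}/N.\qquad∎$$

## 6. Proof of Corollary 4

**Case 1.** Conditions (A) and (S) hold, with $\alpha=2$. Let $\chi(u)$ be the mean of the probability measure proportional to $e^{-V(x)+ux}$. Solutions of (1) correspond to roots of $s=\chi(\beta Ks)$.

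The function $\chi$ is odd, increasing and sublinear, with $\chi'(0)=\sigma^2$. Since $V$ is even and $V'$ is convex on $[0,\infty)$, the GHS inequality [EMN] shows that $\chi$ is concave on $[0,\infty)$. So $0$ is the only root if $\beta K\sigma^2<1$, and there are further roots if $\beta K\sigma^2>1$.

At the root $0$, a null function in (e) must be a multiple of $x$. A nonzero one exists exactly when $\beta K\sigma^2=1$. Thus (e) is equivalent to $\beta K\sigma^2<1$, and Theorems 1 and 2 apply.

**Case 2.** Two solutions $\mu,\nu$ of (1) satisfy
$$H(\mu|\nu)+H(\nu|\mu)=-\iint W\,d(\mu-\nu)^{\otimes2}\le0,$$
so they coincide. Also $\langle f,(I+\mathsf W)f\rangle\ge\|f\|_2^2$ for centred $f$. Hence (e) holds.

**Case 3.** Let $(X,Y)$ equal $(x,x')$ with probability $\varepsilon$, and $(y,y)$ otherwise. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives (A) with $m=\lambda$ and $R=0$. Applying the hypothesis to empirical measures gives, in Euclidean norms,
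$$\langle x-x',b^N(x)-b^N(x')\rangle\le-\lambda|x-x'|^2.$$

Couple synchronously two systems $X,X'$ whose initial points differ only in the first coordinate, by a distance $r$. Then $|X^1_t-X'^1_t|\le re^{-\lambda t}$.

Let $X''$ be $X'$ with its first coordinate replaced by $X^1$, and let $\rho=|X-X''|$. For $k\ne1$ we have $|b^N_k(X'')-b^N_k(X')|\le Lre^{-\lambda t}/N$. Monotonicity for the pair $(X,X'')$ therefore gives
$$\rho'\le-\lambda\rho+LN^{-1/2}re^{-\lambda t},\qquad\rho(0)=0.$$
Hence $\sum_{k\ne1}|X^k_t-X'^k_t|\le\sqrt N\rho(t)\le Ltre^{-\lambda t}$. Changing one coordinate at a time, we conclude that $\kappa_N(t)\le(1+Lt)e^{-\lambda t}$ for every $N$. ∎

## References

- [AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.
- [AL] M. Arnese, D. Lacker, Sharp propagation of chaos for mean field Langevin dynamics, control, and games, arXiv:2603.10988.
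- [BBD] R. Bauerschmidt, T. Bodineau, B. Dagallier, A criterion on the free energy for log-Sobolev inequalities in mean-field particle systems, arXiv:2503.24372.
- [BD] A. Bernou, M. Duerinckx, Uniform-in-time estimates on the size of chaos for interacting Brownian particles, preprint, 2024.
- [BG] S. Bobkov, F. Götze, Exponential integrability and transportation cost related to logarithmic Sobolev inequalities, *J. Funct. Anal.* 163 (1999).
- [BGL] S. Bobkov, I. Gentil, M. Ledoux, Hypercontractivity of Hamilton–Jacobi equations, *J. Math. Pures Appl.* 80 (2001).
- [CNZ] S. Chewi, A. Nitanda, M. Zhang, Uniform-in-$N$ log-Sobolev inequality for the mean-field Langevin dynamics with convex energy, arXiv:2409.10440.
- [DEGZ] A. Durmus, A. Eberle, A. Guillin, R. Zimmer, An elementary approach to uniform in time propagation of chaos, *Proc. Amer. Math. Soc.* 148 (2020).
- [DGPS] M. Delgadino, R. Gvalani, G. Pavliotis, S. Smith, Phase transitions, logarithmic Sobolev inequalities, and uniform-in-time propagation of chaos for weakly interacting diffusions, *Comm. Math. Phys.* (2023).
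- [DGW] H. Djellout, A. Guillin, L. Wu, Transportation cost-information inequalities and applications to random dynamical systems and diffusions, *Ann. Probab.* 32 (2004).
- [DT] F. Delarue, A. Tse, Uniform in time weak propagation of chaos on the torus, *Ann. Inst. H. Poincaré Probab. Statist.* (2025).
- [E] A. Eberle, Reflection couplings and contraction rates for diffusions, *Probab. Theory Related Fields* 166 (2016).
- [EMN] R. Ellis, J. Monroe, C. Newman, The GHS and other correlation inequalities for a class of even ferromagnets, *Comm. Math. Phys.* 46 (1976).
- [G] J. Glimm, Boson fields with nonlinear self-interaction in two dimensions, *Comm. Math. Phys.* 8 (1968).
- [GLWZ] A. Guillin, W. Liu, L. Wu, C. Zhang, Uniform Poincaré and logarithmic Sobolev inequalities for mean field particle systems, *Ann. Appl. Probab.* 32 (2022).
- [K] N. V. Krylov, *Controlled Diffusion Processes*, Springer, 1980.
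- [L] D. Lacker, Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions, *Probab. Math. Phys.* 4 (2023).
- [LL] D. Lacker, L. Le Flem, Sharp uniform-in-time propagation of chaos, *Probab. Theory Related Fields* 187 (2023).
- [LWZ] W. Liu, L. Wu, C. Zhang, Long-time behaviors of mean-field interacting particle systems related to McKean–Vlasov equations, arXiv:2007.09462.
- [M] P. Monmarché, Equivalence between $N$-particle log-Sobolev inequalities and non-linear Łojasiewicz inequalities for a class of mean field systems, arXiv:2609.06574.
- [MRW] P. Monmarché, Z. Ren, S. Wang, Time-uniform log-Sobolev inequalities and applications to propagation of chaos, arXiv:2401.07966.
- [RW] Z. Ren, S. Wang, Size of chaos for Gibbs measures of mean field interacting diffusions, preprint, 2024.
- [S] A.-S. Sznitman, Topics in propagation of chaos, Lecture Notes in Math. 1464, Springer, 1991.
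- [SW] S. Wang, Uniform log-Sobolev inequalities for mean field particles with flat-convex energy, preprint, 2024.
- [W1] F.-Y. Wang, *Harnack Inequalities for Stochastic Partial Differential Equations*, Springer, 2013.
- [W2] F.-Y. Wang, Hypercontractivity and applications for stochastic Hamiltonian systems, *J. Funct. Anal.* 272 (2017).
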